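# Exact exponents for the low energy excitations of the directed polymer in a 1+1 random medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the densities of zero-energy boundary and bulk excitations of length $l$, for a directed polymer of length $L$ with a free end in dimension $d=1$. Monthus and Garel found numerically that they scale as $L^{-4/3}R(x=l/L)$, with a singularity at $x\to0$ and, for boundary excitations, another at $x\to1$. We construct the scaling functions in the continuum limit of the model, the directed landscape. We prove that $\int_x^1R^{boundary}$ lies between two constant multiples of $[(1-x)/x]^{1/3}$ for all $0<x<1$, so that the two exponents are exactly $4/3$ and $2/3$. We also prove that as $L\to\infty$ both densities converge to pure droplet laws $\alpha\,l^{-4/3}$, with finite positive amplitudes. For the lattice polymer with exponential disorder, we obtain the density at $l=L$ exactly for every $L$. It decays as $0.2534\,L^{-2/3}$, which establishes the conjectured relation $\lambda_1=2\theta_1$ and traces it to linear level repulsion.

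## I. Introduction

At low temperature, a directed polymer in a random medium is frozen along its ground state, except in the rare places where another path has almost the same energy. In the droplet theory [2] these two-level systems govern the thermal fluctuations, and the basic quantity is their density at zero energy as a function of their length. They are of two kinds. A bulk excitation leaves the ground state and rejoins it, while a boundary excitation leaves it and reaches a different end point.

Monthus and Garel [1] measured both densities. Besides the droplet power law, they found that the boundary density rises again when $l$ approaches $L$. Their data suggested that excitations of full length have a density $L^{-2\theta}$, where $\theta$ is the energy exponent, but they had no argument for this. The ground state in dimension $1+1$ has since been described in great detail. To our knowledge, the laws of [1] have remained unproved. The aim of this paper is to prove them in $d=1$.

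Section II reviews earlier work, and Section III defines the models and lists the known results that we use. In Section IV the excitations are counted with the tilt symmetry. Section V controls the disorder seen by the polymer. The results are stated and proved in Section VI for boundary excitations, Eqs. (21)–(24), and in Section VII for bulk excitations, Eq. (30). Section VIII discusses what remains open.

## II. Previous work on nearly degenerate paths

### A. Droplet theory and numerical results

In $d=1$ the energy and wandering exponents are $\theta_1=1/3$ and $\zeta_1=2/3$. The droplet theory predicts a density $l^{-1-\theta_1}$. The simulations of [1], with Gaussian bond disorder, gave $\rho_L(l)=L^{-4/3}R(l/L)$ and

$$R^{bulk,boundary}(x)\underset{x\to0}{\propto}x^{-4/3},\qquad R^{boundary}(x)\underset{x\to1}{\propto}(1-x)^{-\sigma_1},\qquad\rho_L^{boundary}(L)\propto L^{-\lambda_1},\tag{1}$$

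with $\sigma_1\simeq0.66$ and $\lambda_1\simeq0.67$. Tang had measured the last exponent for binary disorder [3].

The statistical tilt symmetry [2,4] fixes the mean square displacement carried by the excitations, but not their number. The link between droplets and the jumps of the ground state under a force is familiar from the functional renormalization group [5], and the sizes of such jumps are studied in [6]. Section IV is a rigorous version of this idea.

### B. Rigorous and exact results

The probability of two almost equal peaks at a given transverse distance is estimated in [7]. Ganguly and Hammond [8] and Bhatia [9] bound the probability of nearly optimal excursions. We borrow their separation of wide from slender excursions. Their estimates are upper bounds, and do not determine the density at zero energy.

Optimal paths from neighbouring points stay apart for a time $L$ with probability of order $L^{-2/3}$ [10]. Exact coalescence formulas were recently obtained by Gu, Quastel and Xian [11] and by Zhang [12]. The amplitude in [11] contains the same Tracy–Widom mean as our Eq. (24). Coalescence is however a different observable: the two paths need not be degenerate, nor branch off the ground state. With both ends fixed and at finite temperature, the non-crossing probability of two replicas was computed by De Luca and Le Doussal [13].

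## III. Models and known properties

### A. Continuum and lattice models

We work with weights, which are minus the energies. An overline denotes the disorder average, and $\mathrm{osc}$ is the maximum minus the minimum. The constants $c,C$ are positive and may change from line to line. A bound containing $C_p$ holds for every $p\ge2$.

The directed landscape $\mathcal L(y,s;z,t)$ [14] is the best weight between the points $(y,s)$ and $(z,t)$. A continuous path $\pi$ has an additive weight $W(\pi)$, and is a geodesic if it achieves $\mathcal L$ between its ends. The polymer is a path on $[0,L]$ with $\pi(0)=0$, and the ground state $\gamma$ maximizes $W$. The best weights before and after time $t$ are

$$A_t(y)=\mathcal L(0,0;y,t),\qquad h_t(y)=\max_z\mathcal L(y,t;z,L),$$

with $h_L=0$, $A_0(0)=0$ and $A_0=-\infty$ elsewhere. We use five known properties.

**(P1)** [14] Disjoint time slabs are independent. The law is invariant under translations, reflections and the scaling $(t,y,W)\to(qt,q^{2/3}y,q^{1/3}W)$. For a unit slab, $S(y,z)=\mathcal L(y,t;z,t+1)+(z-y)^2$ is continuous and stationary on $\mathbb R^2$, and $K=1+\sup|S(y,z)|/(1+|y|+|z|)$ has all moments. For $y<y'$, the difference $\mathcal L(y',s;z,t)-\mathcal L(y,s;z,t)$ is nondecreasing in $z$.

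**(P2)** Tilt symmetry (the shear invariance of [14], applied slab by slab). Call $\phi(\pi)=\pi(b)-\pi(a)$ an *increment*, and a *position* if $a=0$. For two increments, let $\langle\phi,\psi\rangle$ be the length of the intersection of their time intervals. Adding a force term $f\phi$ to $W$ is equivalent in law, up to a constant, to shifting all paths by one deterministic function. This shift changes $\psi$ by $f\langle\phi,\psi\rangle/2$. Several forces may be applied at once.

**(P3)** [15,16] Almost surely, any sequence of geodesics between two given times, with bounded ends, has a subsequence converging uniformly to a geodesic. The subsequence eventually coincides with its limit on each compact set of intermediate times. In particular, such geodesics occupy finitely many points at each intermediate time.

**(P4)** [17] The probability that a unit slab is crossed by two disjoint geodesics, joining two given intervals of length $\epsilon$, is at most $\epsilon^{3/2+o(1)}$. We only use the bound $C\epsilon^{7/5}$.

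**(P5)** Let $B$ be a two-sided Brownian motion of variance 2. On compact intervals, the increments of $A_t$ have a bounded density with respect to $B$ [18], and those of $h_t$, $t<L$, have a density [19]. There is also a continuous curve $\tilde A_t<A_t$ such that, given $\tilde A_t$ and the values of $A_t$ outside an interval, $A_t$ is a Brownian bridge conditioned to stay above $\tilde A_t$ [20].

In the lattice model, the polymer makes $L$ steps $\pm1$ from the origin. Each site, including the origin, carries an independent exponential weight of mean 1. Its scaling limit is the directed landscape [21]. This model is used only for property (iii) of Section VI.

### B. Two simple consequences

First, for all $w>0$,

$$\|\mathrm{osc}_{[0,w]}h_t\|_p\le C_p\sqrt w .\tag{2}$$

By scaling take $L-t=1$. For $w\ge1$, (2) follows from stationarity, since $\sup_{[0,1]}|h_t|$ has all moments. For $w<1$, let $k$ be the smallest integer such that the optimal end points seen from $[0,1]$ lie in $[-k,k]$. By (P1), $k$ has all moments, and each increment of $h_t$ on $[0,1]$ lies between those of $\mathcal L(\cdot,t;-k,L)$ and $\mathcal L(\cdot,t;k,L)$. For deterministic $k$, (P5) bounds the norms of their oscillations by $C_p(1+k)\sqrt w$. Summing over $k$ with the Cauchy–Schwarz inequality gives (2).

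Second, disjoint paths rarely stay close. Consider ten consecutive unit slabs. Call two paths an *$\epsilon$-thin pair* if they are disjoint, geodesic in each slab, and within $\epsilon\le1$ of each other at the eleven grid times. Inside a given window of half-width $2\Lambda$ there are $(C\Lambda/\epsilon)^{11}$ coarse-grained trajectories. By (P4) and independence, each carries such a pair with probability at most $C\epsilon^{14}$. With $\Lambda=\epsilon^{-1/22}$ we get

$$\mathbb P(\text{some }\epsilon\text{-thin pair lies in the window at all grid times})\le C\epsilon^{5/2}.\tag{3}$$

## IV. Counting excitations with the tilt symmetry

### A. Definition of the densities

Fix $0<a\le t\le b\le L$. Let $P_{T,w}$ be the probability that, for some $y$ with $|y-\gamma(t)|>w$, a best path through $(y,t)$ has excitation energy below $T$ and avoids $\gamma$ throughout $[a,b]$. The resolution $w$ plays the role of the lattice spacing. For $t=b=L$ this is the procedure of [1], summed over $l>L-a$, with a family of neighbouring end points counted once.

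We shall construct a measure $\mathbb M$ on separation profiles $\Delta(t)\ge0$. Each profile is positive on a single interval, whose length is $l$. We shall show that

$$\lim_{w\to0}\lim_{T\to0}\frac{P_{T,w}}T=\mathbb M(\Delta>0\text{ on }[a,b]),\tag{4}$$

where $w$ avoids a countable set. With the normalizations of [1], the densities are

$$\rho_L^{boundary}(l)\,dl=\mathbb M(\Delta(L)>0,\ l\in dl),\qquad\rho_L^{bulk}(l)\,dl=\frac lL\,\mathbb M(\Delta(L)=0,\ l\in dl).\tag{5}$$

Since $\mathbb M$ is an inverse energy, the scaling in (P1) gives

$$\rho_L^{boundary,bulk}(l)=L^{-4/3}R^{boundary,bulk}(l/L).\tag{6}$$

### B. Degeneracies under a force

Choose times $t_1<\dots<t_k$ and set $\Phi(\mathbf f)=\max_\pi[W(\pi)+\sum_jf_j\pi(t_j)]$. This function is convex. Its subdifferential is the convex hull of the vectors $(\pi(t_j))_j$ of the optimal paths.

Up to a set of zero $(k-1)$-dimensional area, the points where a convex function is not differentiable form a countably rectifiable hypersurface $J$, on which the subdifferential is a segment normal to $J$ [22]. Let $\pm\boldsymbol\Delta$ be the difference between the ends of this segment.

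A force $f\phi$ runs along a line $f\mathbf e$, with $\mathbf e\cdot\boldsymbol\Delta=\phi(\boldsymbol\Delta)$. By the area formula, almost every parallel line meets the non-differentiable points only on $J$, and only where $\phi(\boldsymbol\Delta)\ne0$. By (P2) all these lines are statistically equivalent, so the same holds almost surely for the line through the origin. The area formula also gives, for every even $F\ge0$,

$$\overline{\sum_{0\le f\le1}F(\boldsymbol\Delta)}=\overline{\int_{J\cap[0,1]^k}F(\boldsymbol\Delta)\,\frac{|\phi(\boldsymbol\Delta)|}{|\boldsymbol\Delta|}\,d(\text{area})},\tag{7}$$

where the sum runs over the degeneracies on the line.

Apply this to all finite grids made of rational times and the times of $\phi$. Almost surely, at every degenerate $f$, all optimal paths are then convex combinations of two of them, $\gamma^\pm$, and $\phi(\gamma^+)\ne\phi(\gamma^-)$.

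The set where $\gamma^+\ne\gamma^-$ is a single interval. Otherwise, exchanging the paths on one component would give an optimal path that is not such a combination. We label the two paths so that $\Delta_f=\gamma^+-\gamma^-\ge0$.

Let $\gamma_f$ denote an optimal path. By convexity $\phi(\gamma_f)$ is nondecreasing, and it jumps at each degeneracy. The degeneracies are therefore countable, and by (P2) a given $f$ is almost surely not one of them.

If $\phi$ is a position, the whole path $\gamma_f$ is nondecreasing in $f$. Indeed, compare it with the path at a non-degenerate force. An excursion on which the two are wrongly ordered cannot contain the time of the force, so exchanging them there would contradict uniqueness.

We now define $\mathbb M$ on $\{\phi(\Delta)\ne0\}$ by

$$\overline{\sum_{0\le f\le1}F(\Delta_f)}=\tfrac12\,\mathbb M\big[\,|\phi(\Delta)|\,F(\Delta)\big],\tag{8}$$

where brackets denote integration. By (7), the finite-dimensional marginals obtained from different $\phi$ agree. Hence (8) defines one measure, valid for all forces.

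### C. The limit $T\to0$

To prove (4), apply a force to the position at time $t$, and write $y_f=\gamma_f(t)$. By (P2), $P_{T,w}$ is the mean length of the set $\mathcal F_T$ of $f\in[0,1]$ for which the event occurs.

Suppose it occurs because of a point $y>y_f+w$. At the force $f+2T/w$, this point beats all points below $y_f+w/2$, so $y_{f+2T/w}-y_f\ge w/2$. Integrating over $f$ and adding the symmetric case gives $|\mathcal F_T|\le8Tw^{-2}(y_2-y_{-1})$ for $2T\le w$. We may therefore take the limit sample by sample.

As $T\to0$, the set $\mathcal F_T$ shrinks to the finitely many degeneracies with $\Delta(t)>w$. Here we exclude the countably many $w$ that are atoms of $\Delta(t)$.

At such a degeneracy $f_0$, the function $A_t(y)+h_t(y)+f_0y$ has exactly two maximizers. If there were three, the outer two would fix $f_0$ and the maximal value, and by the bridge property (P5) the maximum over a middle interval almost surely misses that value.

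Near $f_0$, the two peaks differ in energy by $|f-f_0|\Delta(t)(1+o(1))$. By (P3), best paths through points close to the peaks converge to $\gamma^\pm$, and eventually coincide with them at any given time other than $t$. This includes time $L$, because the best continuation of $\gamma^\pm$ is unique. So they avoid each other on $[a,b]$ exactly when $\Delta>0$ there, and the degeneracy then contributes $2T/\Delta(t)$ to $|\mathcal F_T|$. Comparison with (8) proves (4).

The measures in (5) do have densities. Let $\Xi$ be the set of interior times at which two geodesics, each unique between its ends, separate or merge. It is countable, by (P3) applied at rational times. Its law is invariant under translations and dilations. By Fubini's theorem, almost surely neither $\Xi$ nor its set of positive differences meets a given null set. The ends of an excitation lie in $\Xi\cup\{0,L\}$, so the only possible singular part is an atom at $l=L$. Eq. (25) below excludes it.

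### D. Sum rule and crossing formula

Apply a force to the position at time $b$, and let $a<b$. For $0\le f\le1$, the position $\gamma_f(a)$ takes finitely many values by (P3), so it moves only by jumps. Its mean displacement is $a/2$, and (8) gives $\mathbb M[\Delta(a)\Delta(b)]=a$.

For $a=b$ the same argument gives $\mathbb M[\Delta(b)^2]\le b$. The Cauchy–Schwarz inequality then yields $a^2\le a\,\mathbb M[\Delta(b)^2]$ for all $a<b$, so there is equality. For any two increments,

$$\mathbb M[\phi(\Delta)\psi(\Delta)]=\langle\phi,\psi\rangle .\tag{9}$$

An excitation with $\Delta(t)>0$ and $l\le l_0$ vanishes at time $\max(t-l_0,0)$. Therefore

$$\mathbb M[\Delta(t)^2;\ l\le l_0]\le l_0 .\tag{10}$$

Suppose now that $\phi=\psi$, or that both are positions. Then

$$\mathbb Q_{\phi,\psi}=\frac{\phi(\Delta)\psi(\Delta)}{\langle\phi,\psi\rangle}\,\mathbb M\tag{11}$$

is a probability measure. For positions at times $a$ and $b$ we write $\mathbb Q_{a,b}$.

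**Crossing formula.** *Under the force $f\phi$, the separation at the degeneracy where $\psi(\gamma_f)$ jumps over zero has law $\mathbb Q_{\phi,\psi}$.*

To see this, draw each jump of the monotone function $\psi(\gamma_f)$ as a vertical segment in the plane $(f,\psi)$, weight it by $F(\Delta_f)$, and average. By (P2) the resulting measure is invariant under translations of slope $\langle\phi,\psi\rangle/2$. Its mass per unit $f$ is therefore $\langle\phi,\psi\rangle/2$ times its mass per unit $\psi$. The first mass is $\frac12\mathbb M[\phi\psi F]$ by (8). The second is the mean of $F$ at the jump over a given level. This proves the formula.

The formula turns a density of rare events into an ordinary probability in an unconditioned sample. Since (11) is symmetric, we may also choose at which of the two times the force acts.

## V. Disorder seen by the polymer

Take grid times $t_i=t_0+i$ in $[0,L]$, with $0\le i\le m$. Constants may depend on $m$, but not on $t_0$ or $L$. Put $A=A_{t_0}$ and $h=h_{t_m}$, and let $y^*$ maximize $A+h$. These objects are independent of the $m$ slabs. We show that the polymer has only $O(1)$ places to choose from in the slabs, so that it cannot select a very atypical region.

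### A. Number of nearly optimal windows

For $w>0$ and $u\ge-1$, set $I_y=[y-w,y+w]$ and

$$Y(w,u)=\Big\{y:\ \max_{I_y}A+\max_{I_y}h\ge\max(A+h)+u\sqrt w\Big\}.\tag{12}$$

We claim that the length of this set satisfies

$$\overline{|Y(w,u)|}\le C_p\,w\,(2+u)^{-p}.\tag{13}$$

For $t_0=0$ we have $Y\subset[-w,w]$, and (13) follows from (2). Otherwise we rescale so that $t_0=1$.

If $w\ge1/8$, a point $y\in Y$ with $|y|=kw$ requires the oscillations of $A(r)+r^2$ and $h(r)$ on $|r|\le(k+1)w$ to add up to at least $\sqrt w\,[u+c(k-1)_+^2]$. Their norms are at most $C_p\sqrt{(k+1)w}$. Markov's inequality and integration over $y$ give (13).

Now let $w<1/8$. By stationarity, moving $y$ to the origin adds a term $fr$ to $A(r)$, with $f=-2y$. Restrict the global maximum to $[-1,1]$ and replace $A$ by $B$, using (P5). It remains to bound, for the measure $\nu=\int df\,\mathbb P$, the event

$$\max_{I_0}(B+fr)+\max_{I_0}h\ge\max_{[-1,1]}(B+fr+h)+u\sqrt w .$$

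This event forces $\mathrm{osc}_{I_0}h\ge u\sqrt w$ and $|f|\le2\Omega$, where $\Omega=1+\mathrm{osc}_{[-1,1]}B+\mathrm{osc}_{[-1,1]}h$ has all moments. By (2) and the Cauchy–Schwarz inequality, the range $|f|>w^{-1/2}$ contributes at most the right side of (13).

For the other values of $f$, put

$$H=h+fr,\qquad G=\max_{[-1,1]}(B+H)-\max_{I_0}H,\qquad\xi=w^{-1/2}\max_{[-2w,2w]}|B| .$$

The event implies $-\xi\sqrt w\le G\le(\xi+2-u)\sqrt w$. Hence $G\le(3+\xi)\sqrt w$ and $2\xi\ge u-2$.

Define $G'$ like $G$, but with the increments of $B$ inside $[-2w,2w]$ set to zero. Then $G'$ is independent of those increments, and $|G-G'|\le\xi\sqrt w$. Write

$$\Psi(w)=\nu\big(G\le(3+\xi)\sqrt w\big),\qquad q_k=\nu\big(G'\le k\sqrt w\big).$$

We need two bounds on $q_k$.

(a) *$q_k\le C_kw$.* With probability $c_k>0$, independently of $G'$, the motion $B$ exceeds both values $B(\pm2w)$ by more than $k\sqrt w$ throughout $I_0$. If also $G'\le k\sqrt w$, the maximizer of $B+H$ on $[-1,1]$ lies in $[-2w,2w]$.

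This last event has $\nu$-measure at most $Cw$. Indeed, its measure is unchanged when both intervals are shifted by $y\in[-\frac14,\frac14]$. The shifted event forces $|f|\le4\Omega$ and puts the maximizer on $[-\frac34,\frac34]$ within $2w$ of $y$. Averaging over $y$ gives the bound.

(b) *$q_k\le\Psi(k^2w)$ if $k^2w<1/8$, and $q_k\le Ck^2w$ otherwise.* The first case holds because $G$ decreases and $\xi\sqrt w$ increases with $w$. The second holds because $G'\le k\sqrt w$ forces $|f|\le C(\Omega+k\sqrt w)$.

By independence,

$$\Psi(w)\le\nu\big(G'\le(3+2\xi)\sqrt w\big)\le q_{k_0}+\sum_{k>k_0}\mathbb P(2\xi>k-4)\,q_k .\tag{14}$$

Since $\xi$ has a Gaussian tail, we can fix $k_0\ge3$ with $\sum_{k>k_0}k^2\,\mathbb P(2\xi>k-4)\le\frac12$. Induction from large to small $w$, using (a) and (b), gives $\Psi(w)\le Cw$. Hence $q_k\le Ck^2w$, and our event has measure at most $Cw\,\overline{(4+2\xi)^2\,\mathbf 1(2\xi\ge u-2)}$. This proves (13).

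### B. Localization of competitive paths

For a path $\pi$, put

$$r_i=\pi(t_i),\qquad D=\max_i|r_i-r_0|,\qquad g=\max(A+h)-A(r_0)-h(r_m).$$

Let $\pi_0$ be a best path with all $r_i=y^*$. Call $\pi$ *competitive* if $W(\pi)+D\ge W(\pi_0)$. If $S_i$ is the field of (P1) in slab $i$, a competitive path satisfies

$$g+\frac{D^2}m-D\le\sum_i\big[S_i(r_{i-1},r_i)-S_i(y^*,y^*)\big].\tag{15}$$

We claim that

$$\mathbb P\big(\text{every competitive path has }D\le\Lambda/2\text{ and }g\le\sqrt\Lambda\big)\ge1-C_p\Lambda^{-p}.\tag{16}$$

We may take $\Lambda$ large. For a competitive path, let $w$ be the first of $\Lambda,2\Lambda,4\Lambda,\dots$ with $D\le w/2$ and $g\le\sqrt w$. Every $y$ within $w/2$ of $r_0$ then belongs to $Y(w,-1)$, and $I_y$ contains all the $r_i$. For these $y$, the right side of (15) is at most

$$U_y=\sum_i\Big[\max_{I_y\times I_y}|S_i|+|S_i(y^*,y^*)|\Big].$$

If $w>\Lambda$, then $g>\sqrt{w/2}$ or $D>w/4$. By (15), either $U_y\ge c\sqrt w$, or $g\le-cw^2$. In the second case $y\in Y(w,cw^{3/2})$.

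Given $A$ and $h$, the event $U_y\ge c\sqrt w$ has probability at most $C_pw^{-p}$. By (13), the set of $y\in Y(w,-1)$ satisfying either alternative has mean length at most $C_pw^{1-p}$. Our path requires this set to have length at least $w$. Markov's inequality and a sum over $w$ prove (16).

The ground state is competitive. So for every increment $\psi$, with $\tau=\langle\psi,\psi\rangle$, scaling gives

$$\mathbb P\big(|\psi(\gamma)|\ge\Lambda\tau^{2/3}\big)\le C_p\Lambda^{-p}.\tag{17}$$

Now choose the two forces that shift $\psi$ by $\pm\Lambda\tau^{2/3}$. Outside two events of type (17), the corresponding values of $\psi(\gamma_f)$ enclose the jump over zero. The crossing formula gives

$$\mathbb Q_{\phi,\psi}\big(|\psi(\Delta)|>4\Lambda\tau^{2/3}\big)\le C_p\Lambda^{-p}.\tag{18}$$

### C. Upper bound at each scale

Take $m=11$, and set

$$\mathcal E=\{\Delta(t_0)=0,\ \Delta>0\text{ on }[t_1,t_{11}]\},\qquad\delta=\max_i\Delta(t_i),\qquad\phi_i(\pi)=\pi(t_i)-\pi(t_0).$$

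Realize $\mathbb Q_{\phi_i,\phi_i}$ by the crossing formula. The two degenerate paths have values of $\phi_i$ of opposite signs, so one of them has $f\phi_i\le0$. Since $\phi_i(\pi_0)=0$, that path is competitive.

Let $\Lambda=\epsilon^{-1/22}$, and suppose that $\mathcal E$, $\delta\le\epsilon$ and the event in (16) all hold. Then there is an interval of length $\Lambda$ of points $y\in Y(\Lambda,-1)$ whose window of half-width $2\Lambda$ contains an $\epsilon$-thin pair. The set $Y$ is independent of the slabs, so (3), (13) and (16) give

$$\mathbb Q_{\phi_i,\phi_i}(\mathcal E,\ \delta\le\epsilon)\le C\epsilon^{5/2}.$$

On $\mathcal E$ we have $\delta^2\le\sum_i\phi_i(\Delta)^2$. Summing over dyadic values of $\delta\le1$, and using (9) for $\delta>1$, we obtain

$$\mathbb M(\mathcal E,\ \delta\le\epsilon)\le C\epsilon^{1/2},\qquad\mathbb M(\mathcal E)\le C.\tag{19}$$

On a grid of mesh $l_0/12$, an excitation that covers a time $t$ and has $l_0<l\le2l_0$ belongs to one of a bounded number of rescaled events $\mathcal E$. Scaling and a sum over dyadic lengths give, uniformly in $t$ and $L$,

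$$\mathbb M(\Delta(t)>0,\ l>l_0)\le C\,l_0^{-1/3}.\tag{20}$$

## VI. Density of boundary excitations

The boundary density has the following three properties.

**(i)** For all $0<x<1$,

$$c\Big(\frac{1-x}x\Big)^{1/3}\le N(x)\equiv\int_x^1R^{boundary}(x')\,dx'\le C\Big(\frac{1-x}x\Big)^{1/3}.\tag{21}$$

In this integrated sense the singularities are $x^{-4/3}$ and $(1-x)^{-2/3}$, with no logarithmic corrections.

**(ii)** There is a constant $0<\alpha^{boundary}<\infty$ such that, for every $l_0>0$,

$$\lim_{L\to\infty}\int_{l_0}^{L}\big|\rho_L^{boundary}(l)-\alpha^{boundary}\,l^{-4/3}\big|\,dl=0.\tag{22}$$

**(iii)** In the lattice model, with the definition of [1] and ground state energy $E_0$, one has for every $L\ge1$

$$\rho_L^{boundary}(L)=\frac13\,\overline{\left(\frac{2(L+1)}{|E_0|}+\frac2{E_0^2}-1\right)}.\tag{23}$$

If $\overline\chi=-1.2065\ldots$ is the mean of the GOE Tracy–Widom law, then

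$$\lim_{L\to\infty}L^{2/3}\rho_L^{boundary}(L)=\frac{|\overline\chi|}{3\cdot2^{2/3}}\simeq0.2534 .\tag{24}$$

### A. Very large excitations

Set $L=1$ and $s=1-x$. By (11),

$$N(1-s)=\mathbb M\big(\Delta(s)\Delta(1)>0\big)=s\;\mathbb Q_{s,1}\Big[\frac1{\Delta(s)\Delta(1)}\Big].$$

Use (18) once for each of the two times. With probability at least $\frac12$, both $\Delta(s)\le Cs^{2/3}$ and $\Delta(1)\le C$. Hence $N(1-s)\ge cs^{1/3}$ for all $0<s<1$.

For the upper bound let $s\le1/22$. For $1\le i,j\le11$, take early times $a_i=is$ and late times $b_j=(10+j)/22$. Put

$$\mathcal E'=\{\Delta>0\text{ on }[s,b_{11}]\},\qquad\delta=s^{-2/3}\max_i\Delta(a_i),\qquad\delta'=\max_j\Delta(b_j).$$

Since $s^{2/3}\delta\delta'\le\sum_{i,j}\Delta(a_i)\Delta(b_j)$,

$$\mathbb M(\mathcal E')\le11\,s^{1/3}\sum_{i,j}\mathbb Q_{a_i,b_j}\Big[\frac{\mathbf 1_{\mathcal E'}}{\delta\delta'}\Big].$$

We control $\delta$ and $\delta'$ with the two different realizations of $\mathbb Q_{a_i,b_j}$.

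For $\delta$, put the force at $b_j$ and rescale $s$ to 1. Up to time $a_{11}$, the two paths are geodesics from the origin. If $\delta\le\epsilon$, they pass within $\epsilon$ of zero at $a_i$.

Let $r_k$ be the grid positions of either path, let $X=\max|r_k|$, and let $K$ be the largest of the variables of (P1) for these slabs. Replacing $r_k$ by the midpoint of its neighbours cannot raise the weight, so

$$(r_{k+1}-2r_k+r_{k-1})^2\le CK(1+X).$$

With $r_0=0$ and $|r_i|\le1$, this gives $X\le C\sqrt{K(1+X)}$, hence $X\le CK$. So either $CK>\epsilon^{-1/22}$, or the event in (3) occurs. Therefore $\mathbb Q_{a_i,b_j}(\mathcal E',\delta\le\epsilon)\le C\epsilon^{5/2}$.

For $\delta'$, put the force at $a_i$. On $[\frac12,1]$ the two paths are geodesics with an optimal free end, and they pass within $\delta'$ of zero at $b_j$. The second differences are bounded as before. Moving the end point to the previous grid position bounds the square of the last step by $CK(1+X)$. Again $X\le CK$, and $\mathbb Q_{a_i,b_j}(\mathcal E',\delta'\le\epsilon)\le C\epsilon^{5/2}$.

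Thus $\delta^{-2}$ and $\delta'^{-2}$ have bounded integrals on $\mathcal E'$. The Cauchy–Schwarz inequality gives

$$\mathbb M(l>1-s)\le\mathbb M(\mathcal E')\le Cs^{1/3}.\tag{25}$$

### B. Small excitations

The upper bound $N(x)\le Cx^{-1/3}$ is (20). For the lower bound we first show that, for small $w$,

$$\mathbb M(\Delta(1)>w/3)\ge c\,w^{-1/2}.\tag{26}$$

Measure heights from $A_1(0)$. By continuity there are constants $\kappa>0$ and $0<\eta<z_0$ such that, with positive probability, $\tilde A_1<-2\eta$ on $[0,\kappa]$, $|A_1(\kappa)|<\eta$, and $A_1<z_0$ outside $(0,\kappa)$. Condition on such data. By (P5), an event on which $A_1$ stays above $-2\eta$ on $[0,\kappa]$ is at least as likely as for the free bridge.

For $z=z_0+jT$ with $0\le j<1/T$, ask a Brownian motion to do the following while staying above $-2\eta$:

1. Reach $z$ before time $\kappa/4$.
2. Stay below $z+T$ for a time $w$, end in $(z-\sqrt w,z)$, and return to $z$ within a further time $w$.
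3. Stay below $z+T$ until time $\kappa$, and arrive at $A_1(\kappa)$.

For $T\le\sqrt w$, the reflection principle bounds these three factors below by $c$, $cT/\sqrt w$ and $cT$, the last being a density. The events for different $j$ are disjoint, so their total probability is at least $cT/\sqrt w$. On each of them, some point at distance at least $w/2$ from the maximizer is within $T$ of the maximum. Section IV C, with $a=t=b=1$, gives (26).

By (10), the excitations with $l\le x$ contribute at most $9x/w^2$ to (26). Taking $w$ equal to a large multiple of $x^{2/3}$ gives $N(x)\ge cx^{-1/3}$ for small $x$. Together with Section VI A, this proves (21).

### C. Convergence to the droplet power law

We prove a statement that also covers the bulk. For each $0<v\le1$, as $L\to\infty$,

$$\mathbb M(\Delta(vL)>0,\ l\in dl)\longrightarrow\alpha(v)\,l^{-4/3}\,dl\tag{27}$$

in total variation on every interval $(l_0,\infty)$.

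By scaling and (20), it suffices to prove convergence on each interval $12<l\le l_1$. Scaling then makes the limit homogeneous of degree $-1/3$, which fixes its form. We use the Bessel description of the environment of a geodesic, in the manner of [15].

In Section V take $t_0=v(L-m)$, with $m$ large enough for the slabs to contain all these excitations. The ratio $(L-t_m)/t_0$ does not depend on $L$. So $(A,h)$ is one fixed pair of processes, magnified by a factor that tends to infinity. We recentre this pair at $y^*$.

A Brownian motion seen from its maximum is a pair of meanders, and the initial part of a meander has a density with respect to the three-dimensional Bessel process [23]. By (P5), the fixed pair on $[-1,1]$ therefore has a density with respect to the law $\mathbb B$ in which $A+h$ is a two-sided Bessel process, pointing downwards, and $A-h$ is an independent Brownian motion. For $v=1$ we have $h=0$, and only the Bessel process remains. Two facts follow.

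(a) *The recentred pair converges in total variation on compact intervals.* The law $\mathbb B$ is scale invariant, and its germ at the origin is trivial. By the reverse martingale theorem, the density restricted to a shrinking interval tends to 1 in $L^1$.

(b) *For fixed $\Lambda$, the largest distance from $y^*$ to a point of $Y(\Lambda,-1)$ is tight.* Under $\mathbb B$ this set is bounded, since the Bessel process eventually exceeds $|y|^{1/3}$ in size while the oscillations in a window are $O(\sqrt{\ln|y|})$. The density transfers this to the magnified interval $[-1,1]$. Points further away are eventually excluded, because the fixed pair is continuous, has a unique maximizer and decays parabolically.

An optimal path for the force $f\phi_i$, with $|f|\le1$, is competitive. By (16) and (b), with probability arbitrarily close to 1, all such paths enter and leave the slabs within a fixed distance of $y^*$. Their degeneracies inside the slabs then depend only on the recentred slabs, whose law is fixed, and on the recentred pair on a compact interval. By (a), the law of the set of these degeneracies converges in total variation.

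Finally, classify the excitations by the first $i$ with $\Delta(t_i)>\epsilon$. By (8), the measure of each class is the average of a sum over these degeneracies. The sum is at most $2\epsilon^{-2}[\phi_i(\gamma_1)-\phi_i(\gamma_0)]$, which is bounded in $L^2$ by (17) and (P2). So each class converges in total variation. By (19), the excitations in no class have mass at most $C\epsilon^{1/2}$. This proves (27).

The case $v=1$ is (22), and $\alpha(1)>0$ by (21).

### D. Excitations of length $l=L$ on the lattice

Let $\omega_0$ be the weight at the origin. Let $\Gamma$ be the smallest total excitation energy of two paths that share only the origin. It is independent of $\omega_0$.

The event $\Gamma<T$ differs from the existence of a boundary excitation with $l=L$ and energy below $T$ only when three paths lie within $T$ of the optimum. Two linearly independent forms in the weights must then be small, which has probability $O(T^2)$. Thus $\rho\equiv\rho_L^{boundary}(L)=\lim_{T\to0}\mathbb P(\Gamma<T)/T$.

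Put $n=L+1$. Reflect the sample in the line $t=L$, doubling the weights on that line. The Robinson–Schensted–Knuth shape $(2\mu_1,\dots,2\mu_n)$ of this array follows the Laguerre orthogonal ensemble [24],

$$P(\boldsymbol\mu)\propto\prod_{i<j}(\mu_i-\mu_j)\,e^{-\sum_i\mu_i},\qquad\mu_1>\dots>\mu_n>0 .\tag{28}$$

By Greene's theorem, $\mu_1=|E_0|$, and $\mu_1+\mu_2$ is the best weight of two paths sharing only the origin, with $\omega_0$ counted once. Hence $\mu_1-\mu_2=\omega_0+\Gamma$.

By (28), the density of this gap vanishes linearly at zero. Since $\omega_0$ has density 1 at zero and $\mathbb P(\Gamma<T)$ is monotone, the limit $\rho$ exists and equals the slope:

$$\rho=\int\frac{P}{\mu_1-\mu_2}\bigg|_{\mu_1=\mu_2}d\mu_2\cdots d\mu_n .\tag{29}$$

We evaluate (29) by integration by parts. For $i,j\ge2$ set

$$u_i=\frac1{\mu_1-\mu_i},\qquad\Sigma_1=\sum_iu_i,\qquad\Sigma_2=\sum_{i\ne j}u_iu_j .$$

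Direct differentiation gives $\partial_1P=(\Sigma_1-1)P$ and $\partial_1(\Sigma_1P)=(\Sigma_2-\Sigma_1)P$. Integrate $\partial_1P$, $\partial_1(P/\mu_1)$ and $\partial_1(\Sigma_1P)$ over the domain. Only the last has a boundary term, equal to $-\rho$. Hence

$$\overline{\Sigma_1}=1,\qquad\overline{\Sigma_1/\mu_1}=\overline{\mu_1^{-1}+\mu_1^{-2}},\qquad\overline{\Sigma_2}=1-\rho .$$

Using $(u_i-u_j)/(\mu_i-\mu_j)=u_iu_j$, we also have

$$\sum_{i\ge2}\partial_i\Big[\Big(u_i-\frac1{\mu_1}\Big)P\Big]=\Big[\frac{\Sigma_2}2-\Sigma_1+\frac{\Sigma_1+n-1}{\mu_1}\Big]P .$$

The flux vanishes at $\mu_n=0$, and at $\mu_i=\mu_{i+1}$ for $i\ge2$. At $\mu_2=\mu_1$ it equals $\rho$. Therefore

$$\rho=\frac{1-\rho}2-1+\overline{n\mu_1^{-1}+\mu_1^{-2}},$$

which is (23).

As a check, take $L=1$. Then $\mu_1$ has Laplace transform $2/[(2+s)(1+s)^2]$, and (23) gives $\rho=1$. This is indeed the density at zero of the absolute difference of two exponential weights.

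For large $n$, the variable $(\mu_1-2n)/(2n)^{1/3}$ converges to the GOE Tracy–Widom law, with all its moments [25]. The moments of $n/\mu_1$ stay bounded, since $\mu_1$ exceeds the weight of any fixed path. Hence $\overline{2n/\mu_1-1}\sim|\overline\chi|(2n)^{-2/3}$ and $\overline{\mu_1^{-2}}=O(n^{-2})$, which proves (24).

## VII. Density of bulk excitations

The bulk density obeys the droplet law as well. There is a constant $0<\alpha^{bulk}<\infty$ such that, for every $l_0>0$,

$$\lim_{L\to\infty}\int_{l_0}^L\big|\rho_L^{bulk}(l)-\alpha^{bulk}\,l^{-4/3}\big|\,dl=0.\tag{30}$$

The factor $l/L$ in (5) is the fraction of times covered by the excitation, so

$$\rho_L^{bulk}(l)\,dl=\int_0^1dv\;\mathbb M\big(\Delta(vL)>0,\ \Delta(L)=0,\ l\in dl\big).$$

The condition $\Delta(L)=0$ removes only lengths above $(1-v)L$, whose mass tends to zero by (20). Eqs. (27) and (20) and dominated convergence give (30), with $\alpha^{bulk}=\int_0^1\alpha(v)\,dv<\infty$.

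To see that the amplitude is positive, take $\phi(\pi)=\pi(t)-\pi(t-1)$. An excitation with $l\le1/8$ covers at most one of these two times, so (10) gives $\mathbb Q_{\phi,\phi}(l\le\frac18)\le\frac14$. By (18), $\mathbb Q_{\phi,\phi}(|\phi(\Delta)|>C)\le\frac14$ for some $C$. It follows from (11) that

$$\mathbb M\big(\Delta(t)+\Delta(t-1)>0,\ l>\tfrac18\big)\ge\frac1{2C^2}.$$

Averaging over $t\in[1,L]$ and letting $L\to\infty$ gives $\alpha^{bulk}>0$.

## VIII. Summary and open questions

All the exponents in (1) are now exact in $d=1$. In the directed landscape, bulk and boundary excitations converge to pure laws $l^{-4/3}$. The boundary scaling function diverges at both ends, so it cannot be monotonic, and its exponent at $x\to1$ is $\sigma_1=2/3$. On the exponential lattice, $\lambda_1=2/3$, with the amplitude (24).

Eq. (29) explains the relation $\lambda_1=2\theta_1$. The density at $l=L$ is the slope at the origin of the distribution of an energy gap. The gap is of order $L^{\theta_1}$ and its density vanishes linearly, so the slope is of order $L^{-2\theta_1}$. In Section VI A the same power appears instead as the inverse distance between the end points, $L^{-\zeta_1}$. The two agree because $\theta_1=1/3$. Both derivations are specific to the plane, and the conjecture $\lambda_d=2\theta_d$ of [1] remains open for $d=2,3$.

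Some questions also remain in $d=1$. We have no closed form for the scaling functions, and so do not locate the minimum of $R^{boundary}$ or prove that $R^{bulk}$ is monotonic. In (21), (22) and (30) the continuum limit is taken before $T\to0$. Applying these results to the Gaussian bond model of [1] requires universality and an exchange of the two limits, neither of which is proved here.
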